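\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theoA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\disc}{disc}
\newcommand{\et}{\text{\rm \'et}}
\newcommand{\alg}{\text{\rm alg}}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\Kb}{{\overline K}}
\newcommand{\kb}{{\overline k}}

\title[On the jump character of a $K3$ surface]
{On the jump character of a $K3$ surface:\\ a direct proof}
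\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Costa, Elsenhans, and Jahnel attached to a $K3$ surface of even geometric
Picard rank over a number field a quadratic character whose value $(-1)$
forces the rank to jump under reduction. We give a short proof of their
theorem that quotes neither Deligne's theorem on Frobenius eigenvalues nor
the Tate conjecture. The new divisor classes come from a pigeonhole argument
over the residue field.
\end{abstract}

\maketitle

\section{Introduction}

Consider a $K3$ surface $S$, defined over a number field $K$. At each good
prime $\frakp$, specialisation of line bundles gives
$$\rk\Pic S_{\overline\bbF_\frakp}\geq\rk\Pic S_\Kb\,,$$
and $\frakp$ is called a {\em jump prime\/} when the inequality is strict.
Experiments of E.~Costa and Yu.~Tschinkel \cite{CT} suggested that, in even
rank, at least half of the primes tend to jump. The explanation is the main
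theorem of E.~Costa, A.-S.~Elsenhans, and J.~Jahnel \cite[Theorem~A]{CEJ}.
To state it, write
$$H:=H^2_\et(S_\Kb,\bbQ_l(1))=H_\alg\oplus T\,,$$
where $H_\alg:=\Pic S_\Kb\otimes\bbQ_l$ and $T:=H_\alg^\perp$.

\begin{theoA}[Costa--Elsenhans--Jahnel]
For a $K3$ surface $S$ over a number field $K$, there are classes
$\Delta_{H^2}(S),\Delta_{\Pic}(S)\in K^*/(K^*)^2$, independent of~$l$
(cf.\ Definition~\ref{def}), such that the following holds at every good
prime $\frakp$ of odd residue characteristic.\smallskip

\noindent{\rm a)} One has
$$\det(\Frob_\frakp|H)=\Big(\frac{\Delta_{H^2}(S)}\frakp\Big)\,,\qquad
\det(\Frob_\frakp|T)=\Big(\frac{\Delta_{H^2}(S)\Delta_{\Pic}(S)}\frakp\Big)\,.$$
{\rm b)} Suppose that $\rk\Pic S_\Kb$ is even and that the second symbol is
$(-1)$, i.e.\ that $K(\sqrt{\Delta_{H^2}(S)\Delta_{\Pic}(S)})$ is a quadratic
extension in which $\frakp$ is inert. Then
$$\rk\Pic S_{\overline\bbF_\frakp}\geq\rk\Pic S_\Kb+2\,.$$
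\end{theoA}

The proof in \cite{CEJ} rests on two deep results.\smallskip

\noindent i) Deligne's theorem on the Weil conjectures. It is used for
independence of $l$, and again in order to pair off the eigenvalues of
Frobenius.\smallskip

\noindent ii) The Tate conjecture for $K3$ surfaces over finite fields
\cite{Ch13,MP,KM}, whose proof involves the Kuga--Satake construction and
Shimura varieties. The recent work of R.~Huang \cite{Hg} on the densities of
jumps relies on it as well.\smallskip

The proof below quotes neither. The trace formula and a classical determinant
identity take the place of i). This is done in Section~\ref{sec_det}, and a
reader willing to quote ii) may go from there straight to \S\ref{sec_end}.
In place of ii), we prove the weaker statement that is really needed
(Proposition~\ref{alg}). Apart from the basics of \'etale cohomology and of
$K3$ surfaces, the inputs are Chebotarev's theorem, Saint-Donat's theorem on
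projective models, and Mukai's theorem on two-dimensional moduli spaces, in
its twisted form. The last two are purely geometric, and neither produces a
new divisor class on the given surface.

The ramification criterion and the application to rational curves that are
also given in \cite{CEJ} are separate results and are not discussed here.

\subsubsection*{The origin of the pigeonhole argument}
The evenness of the rank is used twice in our proof. It makes $\dim T$ even,
and it ensures that the reduction has Picard rank at least two. In that case,
F.~Charles \cite[Theorem~1.4]{Ch16} found a geometric proof of the Tate
conjecture, building on M.~Lieblich, D.~Maulik, and A.~Snowden \cite{LMS} and
on ideas going back to \cite{Ta,ASD}. Proposition~\ref{alg} is a special case
of Charles' theorem. The strategy of turning a non-algebraic Tate class
$\alpha$ into too many $K3$ surfaces is due to these authors, and so is the
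Mukai vector we use when $\alpha^2\neq0$.

Two things shorten the argument here. First, the jump character is independent
of $l$, so one convenient prime $l$ suffices. Second, instead of producing a
Tate class of prescribed square, we fit a divisor to an arbitrary Tate class,
isotropic ones included. Thus nothing needs to be known about the quadratic
form on the Tate classes. In particular, we do not use the semisimplicity of
Frobenius, whose proof \cite{De} would bring back the Kuga--Satake
construction.

\subsubsection*{Notation}
i) {\em Lattices.} For a $K3$ surface $X$ over a field $k$, the lattice
$\Pic X_\kb$ is even, of signature $(1,\rho-1)$. For $l$ invertible in $k$, we
regard $\Pic X_\kb\otimes\bbZ_l$ as a sublattice of
$H^2_\et(X_\kb,\bbZ_l(1))$. The latter is unimodular of rank $22$, and the
Galois group acts on it by isometries \cite{Hu}. The elements of
$\Pic X_\kb\otimes\bbQ_l$ are called {\em algebraic}.\smallskip

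\noindent ii) {\em Frobenius.} By $\Frob$ and $\Frob_\frakp$, we mean geometric
Frobenius elements. When $k$ is finite, a {\em Tate class\/} is an element of
$H^2_\et(X_\kb,\bbQ_l(1))$ fixed by a positive power of $\Frob$.

\section{The determinant of Frobenius}\label{sec_det}

\subsection{The two discriminants}
An isometry of a non-degenerate quadratic space has determinant $\pm1$. Hence
the actions on $H$ and on $\Pic S_\Kb$ have determinants
$$\chi_{H^2},\,\chi_{\Pic}\colon\Gal(\Kb/K)\longrightarrow\{1,-1\}\,,$$
and the determinant on $T$ is the {\em jump character\/}
$\chi_{H^2}\chi_{\Pic}$.

\begin{lem}\label{chars}
The characters $\chi_{H^2}$ and $\chi_{\Pic}$ are independent of $l$ and
unramified at all good primes.
\end{lem}

\begin{proof}
Let $\frakp\nmid l$ be good, with reduction $X$ over $\bbF_q$. By smooth and
proper base change, $H$ is unramified at $\frakp$ and there is an isomorphism
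\begin{equation}\label{bc}
H\cong H^2_\et(X_{\overline\bbF_q},\bbQ_l(1))
\end{equation}
under which $\Frob_\frakp$ becomes $\Frob$. The Lefschetz trace formula reads
$$\#X(\bbF_{q^m})=1+q^m\Tr(\Frob_\frakp^m|H)+q^{2m}\qquad(m\geq1)\,.$$
So these traces are rational numbers independent of $l$ and, by Newton's
identities, so is $\det(\Frob_\frakp|H)$. The characters $\chi_{H^2}$ for two
primes $l$ therefore agree at almost all $\frakp$, and are equal by
Chebotarev's theorem. The definition of $\chi_{\Pic}$ does not involve $l$.
Finally, given any good prime $\frakp$, choose $l$ with $\frakp\nmid l$.
Inertia then acts trivially on $H$, and hence on $H_\alg$.
\end{proof}

\begin{defi}\label{def}
As in \cite{CEJ}, $\Delta_{H^2}(S)$ and $\Delta_{\Pic}(S)$ are the classes in
$K^*/(K^*)^2$ that Kummer theory associates with $\chi_{H^2}$ and
$\chi_{\Pic}$.
\end{defi}

\subsection{Forced eigenvalues}
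The following fact is classical.

\begin{lem}\label{eigen}
Let $F$ be an isometry of determinant $(-1)$ of a non-degenerate quadratic
space of even dimension over $\bbQ_l$. Then both $1$ and $(-1)$ are
eigenvalues of $F$.
\end{lem}

\begin{proof}
Let $\varepsilon=\pm1$. As $F^{-1}$ is the adjoint of $F$,
$$\det(F-\varepsilon)=\det(F^{-1}-\varepsilon)
=\det(-\varepsilon F^{-1})\det(F-\varepsilon)=-\det(F-\varepsilon)\,.$$
Hence $\det(F-\varepsilon)=0$.
\end{proof}

\section{Divisor classes on the reduction}

\subsection{Two results from geometry}
Let $k$ be a finite field of characteristic $p\neq2$.

\begin{lem}[Finiteness]\label{finite}
Fix $d>0$. The $K3$ surfaces $Y$ over $k$ for which $\Pic Y_\kb$ contains a
class of square $d$ fall into finitely many isomorphism classes over~$\kb$.
\end{lem}

\begin{proof}
Let $L$ be such a class. After a change of sign and reflections in
$(-2)$-classes, $L$ is nef \cite[Chapter~8, \S2]{Hu}. Saint-Donat's theorem
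says that, for $L$ nef of square $d>0$, the system $|3L|$ maps $Y_\kb$
birationally onto a surface of degree $9d$ in $\mathbf P^{9d/2+1}$
(\cite[\S\S5 and~8]{SD}, cf.\ \cite[Chapter~2]{Hu}).

The Galois group acts on $\Pic Y_\kb$ through a finite group, which remains
faithful modulo $3$ by Minkowski's lemma. So the action is trivial over the
extension $k'/k$ of degree $\#\GL_{22}(\bbF_3)$. Since $\Br(k')=0$, the bundle
$L$ is defined over $k'$, and so is the image surface. The field $k'$ is finite
and independent of $Y$, which leaves finitely many possibilities for the Chow
form of the image. The image determines $Y_\kb$, its minimal model.
\end{proof}

Now let $X$ be a $K3$ surface over $k$ with $N:=\Pic X_\kb=\Pic X$, and let
$l\nmid 2p\disc N$ be a prime. Suppose given a class
$\alpha\in H^2_\et(X_\kb,\bbZ_l(1))$ such that
\begin{equation}\label{cond}
\alpha\text{ is primitive},\qquad\Frob\alpha=\alpha\,,\qquad
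\alpha\perp N\,,\qquad\alpha^2\in2\bbZ\,.
\end{equation}
Let $r>1$ be a power of $l$. Modulo $r$, the class $\alpha$ lies in
$H^2_\et(X_\kb,\mu_r)^{\Frob}=H^2_\et(X,\mu_r)$ and so defines a class
$\beta\in\Br(X)$. As $N\otimes\bbZ_l$ is an orthogonal direct summand of the
cohomology, the Kummer sequence shows that $\beta$ has order exactly $r$, even
over $\kb$. The Mukai vectors of $\beta$-twisted sheaves on $X_\kb$ lie in the
lattice
$$\Lambda:=\{(ar,\,a\alpha+x,\,c)\mid a,c\in\bbZ,\ x\in N\}\,,$$
whose form $(b,y,c)\cdot(b',y',c')=y\cdot y'-bc'-b'c$ is the negative of the
Euler pairing (\cite[\S3.3]{LMS}, \cite[\S3]{BY}). The first entry is the rank.

\begin{theo}[Mukai, Yoshioka, Lieblich--Maulik--Snowden]\label{mukai}
Let $v\in\Lambda$ have rank $r$ and square $0$. Then the coarse moduli space of
stable $\beta$-twisted sheaves with Mukai vector $v$ is a $K3$ surface $Y$ over
$k$. The universal sheaf induces an equivalence
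$D^b(Y_\kb,\beta')\cong D^b(X_\kb,\beta)$, for some Brauer class $\beta'$.
Consequently, there is an isometry $\Pic Y_\kb\cong v^\perp/\bbZ v$.
\end{theo}

\begin{proof}
The first two assertions are proved in \cite[\S3.4]{LMS}, following
\cite{Mu,Yo}. They hold in any characteristic different from $l$, cf.\
\cite{Li} and \cite[\S4]{Ch16}.

The consequence is standard, and we recall the reason. In the numerical
Grothendieck group of a twisted $K3$ surface over $\kb$, let $\omega$ be the
class of a point. Then $\omega^\perp$ consists of the classes of rank zero. It
is generated by $\omega$ and by twisted line bundles on normalisations of
curves, which exist on every curve by Tsen's theorem. Taking supports thus
identifies $\omega^\perp$, modulo its radical, with the Picard lattice. On
$X_\kb$, these generators have Mukai vectors $(0,0,1)$ and $(0,[C],*)$.
Together with $v$, they span $\Lambda$, which is therefore the numerical
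Grothendieck group. The equivalence respects the Euler pairing and sends the
point class of $Y_\kb$ to $v$, whence the claim.
\end{proof}

\begin{coro}\label{sub}
If $D\in N$ and $r\mid\alpha^2+D^2$, then there is a $K3$ surface $Y$ over $k$
with
$$\Pic Y_\kb\cong\{x\in N\mid x\cdot D\equiv0\ (\mathrm{mod}\ r)\}\,.$$
\end{coro}

\begin{proof}
As $\alpha^2+D^2$ is even and $r$ is odd, $\alpha^2+D^2=2rs$ for an integer
$s$. Then $v:=(r,\alpha+D,s)$ has square $0$. Every class in $\Lambda/\bbZ v$
has a unique representative $(0,x,c)$. This has square $x^2$, and is orthogonal
to $v$ exactly when $x\cdot D=rc$.
\end{proof}

\subsection{The pigeonhole argument}

\begin{prop}\label{alg}
Let $X$ be a $K3$ surface over a finite field $k$ of characteristic $p\neq2$,
with $\rk\Pic X_\kb\geq2$. Then there is a prime $l\neq p$ for which every Tate
class is algebraic.
\end{prop}

\begin{proof}
{\em First step.} The prime $l$.

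\noindent
Put $N:=\Pic X_\kb$. Choose orthogonal classes $h_0,e_0\in N$ with
$h_0^2>0>e_0^2$, and put
$$P:=\bbZ h_0\oplus\bbZ e_0\,,\qquad\delta:=-h_0^2\,e_0^2>0\,,\qquad
m:=2p\,\delta\disc N\,.$$
Let $l$ be a prime factor of $\delta m^2-1$. Then $l\nmid m$, and
$\delta=-\disc P$ is a nonzero square modulo $l$. Hence $P\otimes\bbZ_l$ is a
hyperbolic plane. As $l$ is odd, it represents every element of $\bbZ_l$.

Assume that some $l$-adic Tate class is not algebraic. After a finite extension
of $k$, which changes neither $N$ nor $l$, this class is fixed by $\Frob$ and
$N=\Pic X$. Subtracting its orthogonal projection to $N\otimes\bbQ_l$ and
rescaling, we obtain a primitive class $\alpha\in H^2_\et(X_\kb,\bbZ_l(1))$
that is fixed by $\Frob$ and orthogonal to $N$.\smallskip

\noindent{\em Second step.} A class $e\in P$ with $e^2<0$, and multiples $D_n$
of it, fitted to $\alpha$.

\noindent
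If $\alpha^2=0$, put $e:=e_0$ and $D_n:=l^ne$.

If $\alpha^2\neq0$, then the set
$$U:=\{x\in P\otimes\bbZ_l\mid x^2\in-\alpha^2\,(\bbZ_l^*)^2\}$$
is open and, by the first step, non-empty. So it contains some $x_0\in P$. For
$j\gg0$, the class $e:=x_0+l^je_0$ still lies in $U$ and has $e^2<0$.
Multiplying $\alpha$ by a unit, we arrange that $\alpha^2=-e^2$, and we put
$D_n:=e$.

In either case, $\alpha$ satisfies (\ref{cond}), and
$l^{2n}\mid\alpha^2+D_n^2$ for all $n\geq1$.\smallskip

\noindent{\em Third step.} Too many surfaces.

\noindent
Corollary~\ref{sub}, for $r=l^{2n}$, provides $K3$ surfaces $Y_n$ over $k$ with
geometric Picard lattices
$$N_n:=\{x\in N\mid x\cdot D_n\equiv0\ (\mathrm{mod}\ l^{2n})\}\,.$$
Take $0\neq h\in P$ orthogonal to $e$. Then $h$ lies in every $N_n$, and
$h^2>0$ because $P$ has signature $(1,1)$. By Lemma~\ref{finite}, the numbers
$\disc N_n=[N:N_n]^2\disc N$ take only finitely many values. On the other hand,
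$[N:N_n]\,e\in N_n$, which gives
$$l^n\ \big|\ [N:N_n]\,e^2$$
for every $n$. Since $e^2\neq0$, this is a contradiction.
\end{proof}

\subsection{Rank jumps}\label{sec_end}

\begin{proof}[Proof of Theorem A]
a) By Lemma~\ref{chars}, the determinants on $H$ and $T$ are quadratic
characters that are independent of $l$ and unramified at $\frakp$. They
correspond to $\Delta_{H^2}(S)$ and $\Delta_{H^2}(S)\Delta_{\Pic}(S)$. At an
odd unramified prime, the character of $K(\sqrt\Delta)/K$ takes the value
$(\frac\Delta\frakp)$ on $\Frob_\frakp$.\smallskip

\noindent
b) The reduction $X$ is a $K3$ surface over $k=\bbF_\frakp$. Specialisation
embeds $\Pic S_\Kb$ into $\Pic X_\kb$, compatibly with (\ref{bc}). The rank of
$\Pic S_\Kb$ is even and positive, so $\rk\Pic X_\kb\geq2$, and we may choose
$l$ as in Proposition~\ref{alg}.

By a), $\det(\Frob_\frakp|T)=-1$ for this $l$, and
$\dim T=22-\rk\Pic S_\Kb$ is even. Lemma~\ref{eigen} yields eigenvectors
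$t_+,t_-\in T$ for the eigenvalues $1$ and $(-1)$. Both are fixed by
$\Frob_\frakp^2$, so they are Tate classes on $X$, and hence algebraic.
Therefore,
$$H_\alg\oplus\bbQ_l\,t_+\oplus\bbQ_l\,t_-\subseteq\Pic X_\kb\otimes\bbQ_l\,,$$
and the assertion follows by comparing dimensions.
\end{proof}

\end{document}
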